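# A short proof of linear stability for the fractional Serrin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Poggesi, Thompson and Valdinoci proved that the fractional Serrin problem is stable with exponent $1/(s+2)$. We give a short proof that yields the optimal exponent $1$ and needs no sign condition on the nonlinearity. The key observation is that the first moment of the reflected difference in the method of moving planes equals the mass of the solution times the distance from the plane to its barycentre. The same argument gives the conjectured linear stability for the fractional parallel surface problem.

## 1. Introduction

Let $n\ge1$ and $0<s<1$, and write
$$(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\!\int_{\mathbb R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,$$
normalised to have symbol $|\xi|^{2s}$. Let $\Omega\subset\mathbb R^n$ be bounded and open, not necessarily connected, and let $f$ be locally Lipschitz. Throughout, $u\not\equiv0$ is a bounded weak solution of
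$$(-\Delta)^su=f(u)\ \text{ in }\Omega,\qquad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1}$$
Let $L$ be the Lipschitz constant of $f$ on $[0,\|u\|_\infty]$, and put
$$D=\operatorname{diam}\Omega,\qquad m=\int u\,dx,\qquad \delta=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega).$$
The distance of $\Omega$ from a ball, and of a function $g$ on a set $\Sigma$ from a constant, are measured by
$$\rho(\Omega)=\inf\{b-a:\ B_a(z)\subset\Omega\subset B_b(z),\ z\in\Omega\},\qquad [g]_\Sigma=\sup_{x\ne y\in\Sigma}\frac{|g(x)-g(y)|}{|x-y|}.$$
Note that $\rho(\Omega)\le D$. For Serrin's problem we use the hypotheses of [8, 17]:

**(A)** $\Omega$ is of class $C^2$ and satisfies the interior sphere condition with radius $r_\Omega$. Near $\partial\Omega$, the quotient $g=u/\delta^s$ is $C^1$ up to the boundary.

The fractional normal derivative is then $\partial_\nu^su=-g|_{\partial\Omega}$.

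### Previous results

Fall and Jarohs [11] proved the fractional version of Serrin's theorem [16]: if $\partial_\nu^su$ is constant, then $\Omega$ is a ball. The quantitative version is due to Dipierro, Poggesi, Thompson and Valdinoci [8], and is the main stability theorem of Thompson's thesis [17, Theorems 1.6 and 4.1]. It states that if (A) holds and $f(0)\ge0$, then
$$\rho(\Omega)\le C\,[\partial_\nu^su]_{\partial\Omega}^{1/(s+2)}. \tag{2}$$
Here $C$ depends only on $n,s,r_\Omega,L,D,f(0)$ and $\|u\|_{L_s}=\int u(x)(1+|x|^{n+2s})^{-1}dx$.

For uniformly $C^\alpha$ boundaries, $\alpha>1$, they improve the exponent to $\alpha/(1+\alpha(s+1))$. This is the best exponent I know of in the literature, and it is always below $1/(s+1)$. The same exponents are known for the parallel surface problem [3, 7]. For that problem, the exponent $1$ is conjectured in [7] and [17, Chapters 1 and 3].

### New results

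**Theorem 1.** *Assume (A), and let $0<r\le r_\Omega$. Then*
$$\rho(\Omega)\le C(n,s)\,\frac{(1+Lr^{2s})\,D^{n+2+2s}}{r^{s}\,m}\;[\partial_\nu^su]_{\partial\Omega}.$$

No sign condition on $f(0)$ is needed. Section 5 deduces (2) from Theorem 1, treats the explicit constant stated in [17], and shows that the exponent $1$ is optimal for $n\ge2$.

**Theorem 2.** *Let $\Omega=G+B_r$, where $G$ is a bounded open set of class $C^1$, and let $u\in C(\mathbb R^n)$. Then*
$$\rho(\Omega)\le C(n,s)\,\frac{(1+Lr^{2s})\,D^{n+2+2s}}{r^{2s}\,m}\;[u]_{\partial G}.$$

In [7, 17] the set $\Omega$ is also assumed to be $C^1$, and then bounded weak solutions are automatically continuous [12, Chapter 2]. It is shown in [7] that the exponent cannot exceed $1$, so Theorem 2 settles the conjecture.

### What is simpler

The proof of (2) in [8, 17] has five parts:

1. The reflected difference $v$ is shown to be nonnegative, by the small-volume and strong maximum principles.
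2. A barrier is computed using Bessel and hypergeometric functions.
3. A quantitative maximum principle is proved in three cases, and Hopf and corner lemmas are derived from it.
4. The symmetric difference of $\Omega$ and its reflection is estimated, using a lower bound $u\ge c\delta^s$, Chebyshev's inequality and volume bounds for boundary layers.
5. An approximate centre is built from $n$ orthogonal critical planes and compared with all other critical planes.

Here parts 4 and 5 are replaced by the one-line identity (5). This also removes the loss in the exponent, which occurs in part 4. Parts 1 and 3 become two applications of one pointwise inequality, and part 2 reduces to the triangle inequality in $\mathbb R^3$.

Several ideas are borrowed. Evaluating the folded operator at a negative minimum is the direct method of Chen, Li and Li [2]. Lower bounds for antisymmetric supersolutions by a weighted integral appear in [10], and the passage to dimension $n+2$ is used in [6]. The bisector argument in Lemma 7 follows [4], and centres of mass are used with moving planes in [5].

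Our barrier is a variant of the one in [8], whose authors return to that topic in the recent note [9]. I have not seen the full text of [9], and I claim no priority for Lemma 4.

### Standard facts

The proofs of Theorems 1 and 2 use only the following facts about $(-\Delta)^s$.

**(F1) Interior regularity** [15, Section 2]. A bounded weak solution of (1) lies in $C^\beta_{\rm loc}(\Omega)$ for every $\beta<1+2s$. In particular $u\in C^1(\Omega)$ and the equation holds pointwise. Under (A) it follows that $u\in C(\mathbb R^n)$.

**(F2) The torsion function of a ball** [13]. In $\mathbb R^d$ one has $(-\Delta)^s(r^2-|x|^2)_+^s=\gamma_{d,s}$ in $B_r$, for a constant $\gamma_{d,s}>0$.

**(F3) The heat semigroup formula** (see [14]). In any dimension, if $\phi$ is bounded, continuous, and $C^2$ near $x$, then
$$(-\Delta)^s\phi(x)=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(\phi(x)-e^{t\Delta}\phi(x)\big)\frac{dt}{t^{1+s}}.$$

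From now on, $c,c_0,C$ denote positive constants depending only on $n$ and $s$, and $N=n+2+2s$.

## 2. The moment identity and a lower bound

In Sections 2–4 we assume $u\in C(\mathbb R^n)$ and place the origin at the barycentre of $u$, so that $\int y\,u(y)\,dy=0$. Every $x\in\Omega$ satisfies $|x|=\frac1m\big|\int(x-y)u(y)\,dy\big|\le D$. Since $\Omega$ is open, $\Omega\subset B_D$.

Fix a unit vector $e$. For $\lambda\in\mathbb R$ put
$$h_\lambda(x)=\lambda-x\cdot e,\qquad H_\lambda=\{h_\lambda>0\},\qquad x^\lambda=x+2h_\lambda(x)e,\qquad v_\lambda(x)=u(x)-u(x^\lambda).$$
Thus $x^\lambda$ is the reflection of $x$ in $\partial H_\lambda$. We drop the subscript when it is clear, and call a function $w$ *odd* if $w(x^\lambda)=-w(x)$. We call $\lambda$ *admissible* for an open set $E$ if
$$x\in H_\lambda\ \text{ and }\ x^\lambda\in E\quad\Longrightarrow\quad x\in E. \tag{3}$$

We use two identities. The first is
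$$|x-y^\lambda|^2=|x-y|^2+4h(x)h(y). \tag{4}$$
The second holds because $h$ is odd and the barycentre is $0$:
$$\boxed{\ \int_Hh\,v\,dx=\int_{\mathbb R^n}h\,u\,dx=m\lambda.\ } \tag{5}$$
The next lemma shows that the operator detects exactly this moment.

**Lemma 3.** *Let $0<\lambda\le D$. Let $w$ be continuous, odd, and zero on $H\setminus\Omega$. Suppose that $w|_H$ attains a negative minimum at a point $x$ where $(-\Delta)^sw(x)$ exists. Then*
$$(-\Delta)^sw(x)\le c\,w(x)\,h(x)^{-2s}-c\,D^{-N}h(x)\int_Hh\,w\,dy.$$

*Proof.* Let $K(y)=|x-y|^{-n-2s}-|x-y^\lambda|^{-n-2s}$. Reflecting the part of the integral that lies outside $H$ gives
$$c_{n,s}^{-1}(-\Delta)^sw(x)=2w(x)\int_H\frac{dy}{|x-y^\lambda|^{n+2s}}+\mathrm{P.V.}\!\int_H\big(w(x)-w(y)\big)K(y)\,dy.$$
By scaling, the first integral is a positive constant times $h(x)^{-2s}$. By (4) and the mean value theorem,
$$K(y)\ge2(n+2s)\,h(x)h(y)\,|x-y^\lambda|^{-N}>0\qquad\text{for }y\in H.$$
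Since $x\in\Omega$, we have $|x-y^\lambda|\le|x|+|y|+2\lambda\le4D$ for $y\in\Omega$. The second integrand is nonpositive, so the second integral is at most
$$cD^{-N}h(x)\int_{H\cap\Omega}\big(w(x)-w(y)\big)h(y)\,dy\le-cD^{-N}h(x)\int_Hh\,w\,dy.\qquad\square$$

**Lemma 4.** *Let $a\in\overline H$ and $r>0$. Let $\varphi$ be the odd function equal to $h(x)(r^2-|x-a|^2)_+^s$ on $H$. Then*
$$(-\Delta)^s\varphi\le\gamma_{n+2,s}\,h\quad\text{in }B_r(a)\cap H.$$

*Proof.* Choose coordinates $x=(x_1,x')$ in which $h(x)=x_1$ and $a=(a_1,0)$, so that $a_1\ge0$. Fix a unit vector $\omega\in\mathbb R^3$. For $(Y,y')\in\mathbb R^3\times\mathbb R^{n-1}$ define
$$W=\big(r^2-(|Y|-a_1)^2-|y'|^2\big)_+^s,\qquad W_0=\big(r^2-|Y-a_1\omega|^2-|y'|^2\big)_+^s.$$
Write $\hat x=(x_1\omega,x')$. Then $\varphi(x)=x_1W(\hat x)$ on $\mathbb R^n$. By the triangle inequality $W\ge W_0$, with equality at $\hat x$ whenever $x_1>0$.

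If $F(Y,y')$ is smooth and radial in $Y$, the formula for the radial Laplacian in $\mathbb R^3$ reads $\Delta_x[x_1F(\hat x)]=x_1(\Delta F)(\hat x)$. Hence $x_1(e^{t\Delta}W)(\hat x)$ solves the heat equation in $\mathbb R^n$ with initial value $\varphi$. It is bounded because $W$ is bounded and has compact support, so it equals $e^{t\Delta}\varphi(x)$.

For $x\in B_r(a)\cap H$, (F3) and (F2) now give
$$(-\Delta)^s\varphi(x)=x_1\,(-\Delta)^sW(\hat x)\le x_1\,(-\Delta)^sW_0(\hat x)=\gamma_{n+2,s}\,x_1.\qquad\square$$

**Proposition 5.** *Let $0<\lambda\le D$, and suppose that every $\mu\ge\lambda$ is admissible for $\Omega$. If $a\in\overline{H_\lambda}$ and $B_r(a^\lambda)\subset\Omega$, then*
$$v_\lambda(x)\ge\tau\,h_\lambda(x)\,(r^2-|x-a|^2)_+^s\quad\text{in }H_\lambda,\qquad\text{where }\ \tau=\frac{c_0\,m\lambda}{(1+Lr^{2s})D^N}. \tag{6}$$

*Proof.* Let $\mu\in[\lambda,D]$. By (3), $v_\mu=0$ on $H_\mu\setminus\Omega$. By (3) and the equation,
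$$(-\Delta)^sv_\mu(x)\ge-L|v_\mu(x)|\qquad\text{whenever }x\in H_\mu\text{ and }x^\mu\in\Omega. \tag{7}$$

*Step 1: $v_\lambda\ge0$ in $H_\lambda$.* Let $\eta(\mu)=\sup_{H_\mu}(-v_\mu)\ge0$. The function $\eta$ is continuous because $u$ is uniformly continuous. Also $\eta(D)=0$ because $\Omega\subset B_D$.

Suppose $\eta(\mu)>0$. The supremum is attained at some $x\in H_\mu$, and $x^\mu\in\Omega$ because $u(x^\mu)>0$. Put $d=h_\mu(x)$. Lemma 3, (5) and (7) give
$$L\,\eta(\mu)\ge c\,\eta(\mu)\,d^{-2s}+c\,D^{-N}d\,m\mu.$$
The first term on the right forces $L>0$ and $d\ge(c/L)^{1/(2s)}$. The second then gives
$$\eta(\mu)\ge(c/L)^{1+1/(2s)}D^{-N}m\lambda.$$
So on $[\lambda,D]$ the nonzero values of $\eta$ are bounded away from zero. By continuity, $\eta\equiv0$ on $[\lambda,D]$.

*Step 2: the lower bound.* Take $\mu=\lambda$ and $w=v-\tau\varphi$, with $\varphi$ from Lemma 4. By (3), $B_r(a)\cap H\subset\Omega$, so $w=0$ on $H\setminus\Omega$. Since $r\le D$ and $h\le2D$ on $\Omega$, we have $\int_Hh\varphi\le CD^N$.

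If (6) fails, then $w|_H$ attains a negative minimum at some $x$. By Step 1,
$$0\le v(x)<\tau\varphi(x)\le\tau r^{2s}h(x).$$
In particular $x\in B_r(a)$, so $x^\lambda\in\Omega$. We bound $(-\Delta)^sw(x)$ from below by (7) and Lemma 4, and from above by Lemma 3 and (5):
$$-\tau\,(Lr^{2s}+\gamma_{n+2,s})\,h(x)\le(-\Delta)^sw(x)\le-cD^{-N}h(x)\,\big(m\lambda-C\tau D^N\big).$$
Hence $m\lambda\le C\tau(1+Lr^{2s})D^N=Cc_0\,m\lambda$, with $C$ independent of $c_0$. This is false for $c_0=1/(2C)$. $\square$

## 3. Two elementary geometric facts

Let $E\subset B_D$ be open. Every $\lambda\ge D$ is admissible for $E$, and failure of (3) is an open condition on $\lambda$. So there is a least number $\lambda_E(e)\in[0,D]$ such that every $\mu\ge\lambda_E(e)$ is admissible for $E$.

The first fact is Alexandrov's classical alternative.

**Lemma 6.** *Suppose that $E$ is of class $C^1$ and $\lambda=\lambda_E(e)>0$. Then there is a point $p$ with $p,p^\lambda\in\partial E$ such that either*

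*(i) $h(p)>0$, or*

*(ii) $h(p)=0$ and $e$ is tangent to $\partial E$ at $p$.*

*Proof.* There are $\mu_k\uparrow\lambda$ and $x_k\in H_{\mu_k}\setminus E$ with $y_k=x_k^{\mu_k}\in E$. Along a subsequence, $x_k\to p\in\overline H\setminus E$ and $y_k\to p^\lambda\in\overline E$.

If $h(p)>0$, admissibility of $\lambda$ gives $p^\lambda\notin E$, and also $y_k^\lambda\in E$ for large $k$. Since $y_k^\lambda\to p$, both $p$ and $p^\lambda$ lie on $\partial E$.

If $h(p)=0$, then $p=p^\lambda\in\partial E$. Near $p$ write $E=\{F>0\}$, with $F\in C^1$ and $\nabla F\neq0$. From $F(x_k)\le0<F(y_k)$ we get $\partial_eF(p)\ge0$. Strict inequality would give $p+te\in E$ and $p-te\notin E$ for small $t>0$, contrary to (3). $\square$

**Lemma 7.** *If $\lambda_\Omega(e)\le\sigma$ for every unit vector $e$, then $\rho(\Omega)\le4\sigma$.*

*Proof.* Let $y\in\Omega$ and $|x|<|y|-2\sigma$. Put
$$e=\frac{y-x}{|y-x|},\qquad\lambda=\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}{2}>\sigma.$$
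Then $x\in H_\lambda$ and $x^\lambda=y$, so $x\in\Omega$.

Now let $b=\sup_{y\in\Omega}|y|$. If $b>2\sigma$, we have shown that $0\in B_{b-2\sigma}\subset\Omega\subset B_b$, so $\rho(\Omega)\le2\sigma$. Otherwise $\rho(\Omega)\le D\le2b\le4\sigma$. $\square$

## 4. Proofs of the theorems

### Proof of Theorem 1

Put $\varepsilon=[g]_{\partial\Omega}=[\partial_\nu^su]_{\partial\Omega}$. Fix any $e$ with $\lambda=\lambda_\Omega(e)>0$, and let $\tau$ be as in (6). We claim that
$$\tau\,(2r)^s\le2\varepsilon. \tag{8}$$
By the definition of $\tau$, this gives $\lambda_\Omega(e)\le C(1+Lr^{2s})D^N\varepsilon/(r^sm)$ for every $e$. Lemma 7 then proves the theorem.

To prove (8), take $p$ from Lemma 6 with $E=\Omega$. Choose $a$ so that $B_r(a^\lambda)\subset\Omega$ is an interior ball touching $\partial\Omega$ at $p^\lambda$. Then $|p-a|=r$. For small $t>0$ set
$$x_t=p+t\,\frac{a-p}{r},\qquad\text{so that}\qquad r^2-|x_t-a|^2=t(2r-t),\quad\delta(x_t^\lambda)=t,\quad\delta(x_t)\le t.$$

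*Case (i).* Since $p\notin\Omega$, we have $|p-a^\lambda|\ge r=|p-a|$. So $h(a)\ge0$ by (4), and Proposition 5 applies. For small $t$ we have $x_t\in B_r(a)\cap H\subset\Omega$. Since $u=g\delta^s$ with $g\ge0$,
$$\tau\,h(x_t)\,t^s(2r-t)^s\le v(x_t)\le t^s\big(g(x_t)-g(x_t^\lambda)\big).$$
Divide by $t^s$ and let $t\to0$:
$$\tau\,h(p)\,(2r)^s\le g(p)-g(p^\lambda)\le\varepsilon\,|p-p^\lambda|=2\varepsilon\,h(p).$$
This is (8).

*Case (ii).* Now $p=p^\lambda$, and the normal at $p$ is orthogonal to $e$. Hence $a=a^\lambda$ and all the $x_t$ lie on $\partial H$. Apply (6) at $x_t-\theta e$, divide by $\theta$, and let $\theta\downarrow0$:
$$\tau\,t^s(2r-t)^s\le-2\,\partial_eu(x_t).$$
Since $\nabla\delta(x_t)=(a-p)/r$ is orthogonal to $e$, we have $\partial_eu(x_t)=t^s\partial_eg(x_t)$. Dividing by $t^s$ and letting $t\to0$ gives $\tau(2r)^s\le-2\partial_eg(p)$. Finally $|\partial_eg(p)|\le\varepsilon$, because $e$ is tangent to $\partial\Omega$ at $p$. This is (8) again. $\square$

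### Proof of Theorem 2

Every $\mu$ admissible for $G$ is admissible for $\Omega$. Indeed, let $x\in H_\mu$ and $|x^\mu-y|<r$ with $y\in G$, so that $|x-y^\mu|<r$. If $h_\mu(y)\ge0$, then $|x-y|<r$ by (4). If $h_\mu(y)<0$, then $y^\mu\in G$ by (3). In both cases $x\in\Omega$. Thus $\lambda_\Omega(e)\le\lambda_G(e)$.

Suppose $\lambda=\lambda_G(e)>0$, and take $p$ from Lemma 6 with $E=G$. Then $B_r(p^\lambda)\subset\Omega$, so (6) holds with $a=p$.

In case (i), evaluating (6) at $p$ gives
$$\tau\,h(p)\,r^{2s}\le u(p)-u(p^\lambda)\le2h(p)\,[u]_{\partial G}.$$
In case (ii), differentiating (6) at $p$ as above gives $\tau r^{2s}\le-2\partial_eu(p)\le2[u]_{\partial G}$.

Hence $\lambda_G(e)\le C(1+Lr^{2s})D^N[u]_{\partial G}/(r^{2s}m)$ for every $e$. Lemma 7 concludes the proof. $\square$

## 5. Recovering (2), and sharpness

Assume (A) and $f(0)\ge0$. As in [8, 17], let $R=\min\{r_\Omega,\kappa L^{-1/(2s)}\}$, where $\kappa>0$ depends only on $n$ and $s$, and $R=r_\Omega$ if $L=0$. Put
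$$\varepsilon=[\partial^s_\nu u]_{\partial\Omega},\qquad S=f(0)+\|u\|_{L_s},\qquad X=\frac1{r_\Omega^{1-s}S},\qquad q=\frac DR\ge1.$$
The constant in (2) is stated in [17, Theorem 4.1] as $C(n,s)\,C_*$, where
$$C_*=(1+X)\,q^{2n+3+6s}R^{n+2-s}=(1+X)\,q^{n+1+7s}D^{n+2-s}.$$

**Corollary 8.** *Under these assumptions,*
$$\rho(\Omega)\le C\,\frac{D^N(1+R^{-n-2s})}{R^sS}\,\varepsilon\qquad\text{and}\qquad\rho(\Omega)\le C\,C_*\max\{1,D^{-1}\}^{n+1-s}\,\varepsilon^{1/(s+2)}.$$

Thus (2) holds for all domains, with the stated dependence of the constant. For $D\ge1$ it holds with the explicit constant of [17]. For small $D$ that explicit formula needs a correcting factor, as we show below.

*Proof.* Clearly $\|u\|_{L_s}\le m$, wherever the origin is placed. Fix $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. Choose a ball $B_R(z)\subset\Omega$ and test (1) with $\zeta_R=\zeta((\cdot-z)/R)$. Since $LR^{2s}\le C$,
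$$f(0)R^n\le\int\big(f(u)+Lu\big)\zeta_R=\int u\,\big((-\Delta)^s\zeta_R+L\zeta_R\big)\le CR^{-2s}m.$$
So $S\le C(1+R^{-n-2s})\,m$, and Theorem 1 with $r=R$ gives the first estimate.

Substituting $R=D/q$ and $1/S\le D^{1-s}X$ in that estimate, we obtain
$$\frac{\rho(\Omega)}D\le CXq^{n+3s}\big(D^{n+2}+D^{2-2s}\big)\,\varepsilon\le CXq^{n+3s}\max\{1,D\}^{n+2}\,\varepsilon.$$
The left side is at most $1$, so it is at most its own power $1/(s+2)$. Since $(n+2)/(s+2)\le n+1-s$, it follows that
$$\rho(\Omega)\le C(1+X)\,q^{n+3s}\,D\max\{1,D\}^{n+1-s}\,\varepsilon^{1/(s+2)}.$$
This implies the second estimate. $\square$

**The exponent $1$ is optimal.** Let $n\ge2$ and $0<t<1$. Put $A=\operatorname{diag}((1+t)^{-1},1,\dots,1)$ and $\Omega=\{|Ax|<1\}$. The function $u=(1-|Ax|^2)_+^s$ solves (1) with $f$ a positive constant [1], and (A) holds. On $\partial\Omega$,
$$g=(2|A^2x|)^s=2^s\Big(1-\big((1+t)^{-2}-(1+t)^{-4}\big)x_1^2\Big)^{s/2}.$$
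So $\varepsilon=O(t)$, while $\rho(\Omega)=t$. As $t\to0$, the quantities $r_\Omega$, $D$ and $m$ stay bounded above and below, and $L=0$. Hence Theorem 1 fails with any exponent greater than $1$.

**The formula $C_*$ needs a correction for small domains.** Fix one of these ellipsoids and normalise $u$ so that $f\equiv1$. The function $\ell^{2s}u(x/\ell)$ solves the same equation in $\ell\Omega$. Under this dilation, $\rho$, $D$ and $R=r_\Omega$ are multiplied by $\ell$, and $\varepsilon$ is multiplied by $\ell^{s-1}$.

Since $S\ge1$, we have $C_*=O(\ell^{n+1})$ as $\ell\to0$. Therefore
$$C_*\,\varepsilon^{1/(s+2)}=O\big(\ell^{\,n+1-\frac{1-s}{s+2}}\big)=o(\ell),$$
whereas $\rho(\ell\Omega)=\ell\,\rho(\Omega)$. So (2) cannot hold for all small domains with the constant $C(n,s)\,C_*$. This affects only the formula for the constant. The estimates of Theorems 1 and 2 are invariant under dilations.
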